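\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\begin{document}
\title{Optimal restriction estimates for Cantor sets on the paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42B10 (primary) 28A80 (secondary)}
\keywords{Random Cantor sets, Restriction conjecture, Salem set}

\begin{abstract}
Let $d\geq 3$. We prove that the restriction conjecture for the paraboloid in $\bR^d$ is equivalent to the following statement. For every $0<\alpha<d-1$, some Salem subset of the paraboloid of dimension $\alpha$ carries a measure $\nu$ such that $\|\widehat{fd\nu}\|_{L^p(\bR^d)}\lesssim\|f\|_{L^q(\nu)}$ whenever $p\geq 2d/\alpha$ and $p\geq (d+1)q'/\alpha$. Both conditions are necessary for every measure on an $\alpha$-dimensional subset of the paraboloid. Combined with the recently announced proofs of the restriction conjecture, this gives the optimal range for all $\alpha$ and $q$, endpoints included.
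\end{abstract}
\maketitle

\section{Introduction}
Let $\nu$ be a compactly supported Borel probability measure on $\bR^d$. For a $\nu$-integrable function $f$, put
\[
\widehat{fd\nu}(z)=\int e^{-2\pi i z\cdot\zeta}f(\zeta)\,d\nu(\zeta),\qquad z\in\bR^d.
\]
The restriction problem for $\nu$ is to find all $1\leq p,q\leq\infty$ such that
\begin{equation}\label{est}
\|\widehat{fd\nu}\|_{L^p(\bR^d)}\leq C\norm{f}_{L^q(\nu)}\qquad\forall f\in L^q(\nu).
\end{equation}
The model case is the surface measure on $\bP^{d-1}=\{(\xi,|\xi|^2):\xi\in\bR^{d-1},\,|\xi|\leq1\}$. We use Stein's restriction conjecture in its diagonal form:
\begin{equation}\tag{S}\label{S}
\text{the surface measure on $\bP^{d-1}$ satisfies \eqref{est} for all } p=q>\tfrac{2d}{d-1}.
\end{equation}
A proof of \eqref{S} for $d=3$ is given in the 2026 preprints \cite{OAI}. In all dimensions, it has been announced as a consequence of OpenAI's proof of the local smoothing conjecture; see the introduction of \cite{XW}. We have not checked these manuscripts, so we keep \eqref{S} as an explicit hypothesis. Only its statement is used.

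For fractal measures, most work concerns $q=2$. Mockenhaupt \cite{Mo}, Mitsis \cite{Mi}, and Bak and Seeger \cite{BS} showed that a ball condition of order $\alpha$ and Fourier decay of order $\alpha/2$ give \eqref{est} for $q=2$ and $p\geq(4d-2\alpha)/\alpha$. Hambrook and {\L}aba \cite{HL} observed that $p\geq 2d/\alpha$ is necessary when the support has Hausdorff dimension $\alpha$. Chen and Seeger \cite{CS} and Shmerkin and Suomala \cite{SS} reached this exponent for certain $\alpha$. {\L}aba and Wang \cite{LW} obtained $p>2d/\alpha$ for every $0<\alpha<d$, using Bourgain's $\Lambda(p)$-sets \cite{B89}.

Ryou \cite{Ry} studied the problem for subsets of the paraboloid. He proved that an $\alpha$-dimensional Frostman measure there must also satisfy $p\geq(d+1)q'/\alpha$. For $d=q=2$, he constructed Salem sets for which \eqref{est} holds when $p>6/\alpha$. This leaves the question of whether the two necessary conditions describe the optimal range. At $\alpha=d-1$ they become, up to an endpoint, the conditions of the restriction conjecture.

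The $\Lambda(p)$-set method meets an obstruction here. Demeter, Jung and Ryou \cite{DJR} showed that the paraboloid contains $\Lambda(p)$-sets of maximal size exactly when $p\geq2(d+1)/(d-1)$. At $p=2d/\alpha$, this excludes every $\alpha>d(d-1)/(d+1)$.

We write $X\lesssim Y$ for $X\leq CY$, and $X\approx Y$ if also $Y\lesssim X$. Constants may depend on fixed parameters, but never on the scales $R,D,W$ below. We write $X\lessapprox Y$ if $X\leq C_\epsilon R^\epsilon Y$ for every $\epsilon>0$, with $D$ in place of $R$ in Section~\ref{secDec}. Lebesgue measure is denoted by $|\cdot|$, and $e(x)=e^{2\pi ix}$.

Our main result answers the question for $d\geq3$.
\begin{thm}\label{M1}
Let $d\geq3$ and assume \eqref{S}. For every $0<\alpha<d-1$, there is a Borel probability measure $\nu$ on $\bP^{d-1}$ with the following properties.
\begin{itemize}
\item[(1)] Its support has Hausdorff dimension $\alpha$.
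\item[(2)] $\nu(B(\zeta,\rho))\lesssim\rho^\alpha$ for all $\zeta\in\bR^d$ and $\rho>0$.
\item[(3)] $|\widehat\nu(z)|\lesssim(1+|z|)^{-\alpha/2}$ for all $z\in\bR^d$.
\item[(4)] The estimate \eqref{est} holds for all $1\leq p,q\leq\infty$ such that
\begin{equation}\label{range}
\frac{2d}{p}\leq\alpha\qquad\text{and}\qquad\frac{d+1}{p}\leq\frac{\alpha}{q'}.
\end{equation}
\end{itemize}
\end{thm}
By (1) and (3), the support is a Salem set. The range cannot be enlarged, and the hypothesis \eqref{S} cannot be weakened.
\begin{thm}\label{M2}
Suppose that a probability measure $\nu$ on $\bP^{d-1}$ satisfies \eqref{est} for some $p$ and $q$.
\begin{itemize}
\item[(1)] If its support has Hausdorff dimension $\alpha$, then \eqref{range} holds.
\item[(2)] The surface measure on $\bP^{d-1}$ satisfies \eqref{est} for the same $p$ and $q$.
\end{itemize}
\end{thm}
Part (1) is essentially contained in \cite{HL} and \cite{Ry}. Taking $p=q=2d/\alpha$ in part (2), we obtain the following.
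\begin{cor}
For $d\geq3$, the restriction conjecture \eqref{S} holds if and only if the conclusion of Theorem~\ref{M1} holds for every $0<\alpha<d-1$.
\end{cor}
Our sets are built at widely separated scales and are not Ahlfors regular. We do not treat $d=2$, because Lemma~\ref{pair} needs $2d/(d+1)\geq3/2$.

\subsection{Outline of the paper}
One step of the construction replaces a smooth measure by about $R^\beta$ random caps of radius $1/R$, where $\beta$ is slightly larger than $\alpha$. Each cap can produce many parallel tubes of size $R\times\dots\times R\times R^2$. There are therefore far more configurations of tubes than the random choice can control. The usual sampling argument, Maurey's empirical method \cite{Pi} in the form used in \cite{RV}, only handles values above the level of square root cancellation.

Below that level, we separate distant and nearby interactions, in the spirit of Wolff's two-ends argument \cite{W95}. Two distant points lie on few common tubes. We use this to estimate their interaction from an unusually small sample, by looking at pairs of sample points. For nearby interactions, we prove a deterministic mixed norm estimate. It comes from \eqref{S} and refined decoupling, by cutting a wave at a time when its wave packets have typical overlap.

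Section~\ref{secCan} describes the random step, and Section~\ref{secDec} proves the mixed norm estimate. Section~\ref{secLR} contains the sampling lemmas and the local restriction estimate. Fourier decay is proved in Section~\ref{secFD}. In Section~\ref{secGR} we remove the $\epsilon$-loss following Tao \cite{Tao}, show that a step barely increases the endpoint constant, and prove Theorem~\ref{M1}. Theorem~\ref{M2} is proved in Section~\ref{secSharp}.

\section{The construction of a Cantor set}\label{secCan}
Until Section~\ref{secSharp}, we assume $d\geq3$ and \eqref{S}. Put
\[
n=d-1,\qquad r=\frac{2d}{n},\qquad s=r'=\frac{2d}{d+1},\qquad \bB=B(0,3)\subset\bR^n.
\]
Write $z=(x,t)\in\bR^n\times\bR$ and $\Sigma(\xi)=(\xi,|\xi|^2)$. For a function or measure $h$ on $\bR^n$, and a finitely supported $g:\bZ^d\to\mathbb C$, let
\[
Eh(z)=\int e(z\cdot\Sigma(\xi))\,dh(\xi),\qquad \cR g(\xi)=\sum_{z}g(z)e(z\cdot\Sigma(\xi)).
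\]
Norms of $g$ are taken with respect to counting measure. Let $A_p(\mu)$ be the best constant in $\norm{\cR g}_{L^s(\mu)}\leq A_p(\mu)\norm g_{p'}$. Dualizing, replacing $f$ by $e(y\cdot\Sigma)f$ and integrating over $y\in[0,1]^d$, we get
\begin{equation}\label{cont}
\norm{E(f\mu)}_{L^p(\bR^d)}\leq A_p(\mu)\norm f_{L^r(\mu)}.
\end{equation}
Conversely, an estimate for $E$ gives the dual estimate for $\cR$. Indeed, test it against $\sum_z g(z)\psi(\cdot-z)$, where $\psi\geq0$ has integral $1$ and such small support that $|\widehat\psi\circ\Sigma|\geq1/2$ on $B(0,5)$. Interpolating \eqref{S} with the $L^1\to L^\infty$ bound shows that $E:L^r(\bB)\to L^p$ is bounded for $p>r$. Hence
\begin{equation}\label{smooth}
\norm{\cR g}_{L^s(\bB)}\lesssim\norm g_{p'},\qquad p>r.
\end{equation}

We now describe one step of the construction; such steps also appear in \cite{Ko,CS}. Fix $0<\beta<n$ and a smooth probability density $\mu_0$ compactly supported in the open unit ball. Fix a smooth $\phi\geq0$ with integral $1$, supported in $B(0,1)$ and bounded below on $B(0,1/2)$. Let $\phi_W=W^n\phi(W\cdot)$. For large $R$, put
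\[
N=\lceil R^\beta\rceil,\qquad\delta=N^{-1/n},\qquad\kappa=NR^{-n}.
\]
Choose $\xi_1,\dots,\xi_N$ independently with law $\mu_0$, and define the densities
\[
\mu=\frac1N\sum_{i=1}^N\phi_R(\cdot-\xi_i),\qquad \mu^j=\frac{R^n}{N}\sum_{i=1}^N\mathbf 1_{B(\xi_i,j/R)}\quad(j=1,2,\dots).
\]
Thus $\mu\lesssim\mu^1\leq\mu^2\leq\cdots$. Constants may depend on $\mu_0$ and $j$.

\begin{lem}\label{rand}
Fix $J$ and $C_0$. For each $R$ and each $k\geq1$, let $\cF_k$ be a deterministic family of at most $R^{C_0k}$ Borel subsets of $\bR^n$. With probability $1-o(1)$ as $R\to\infty$,
\begin{align}
\#\{i:\xi_i\in B(\xi,\rho)\}&\lesssim N\rho^n+\log R&&\forall\xi\in\bR^n,\ \rho>0,\label{balls}\\
\mu^J(\Theta)&\lesssim|\Theta|+N^{-1}k\log R&&\forall k\geq1,\ \Theta\in\cF_k.\label{sets}
\end{align}
\end{lem}
\begin{proof}
For independent $X_i\in[0,1]$, the inequality $e^{X_i}\leq1+2X_i$ shows that $\sum X_i>2\sum\mathbb EX_i+y$ has probability at most $e^{-y}$. For \eqref{sets}, take $X_i$ to be the proportion of $B(\xi_i,J/R)$ lying in $\Theta$, so that $\mathbb EX_i\lesssim|\Theta|$. Then take $y=(C_0+1)k\log R$ and sum over $\Theta$ and $k$. For \eqref{balls}, argue in the same way with $X_i=\mathbf 1_Q(\xi_i)$, for the dyadic cubes $Q$ of side between $\delta$ and $1$ that meet the unit ball.
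\end{proof}

\section{Decoupling inequalities}\label{secDec}
The goal of this section is the following deterministic estimate.
\begin{prop}\label{mixed}
Let $1\leq W\leq D\leq W^2$, and let $\xi_\theta\in B(0,4)$ be $W/D$-separated points. If $h_\theta$ is supported in $B(\xi_\theta,C/W)$ and $I$ is an interval of length $D$, then
\[
\int_{\bR^n\times I}\Big|\sum_\theta Eh_\theta\Big|^r\lessapprox\frac DW\sum_\theta\norm{h_\theta}_2^r.
\]
\end{prop}
For $d=3$, Temur \cite{Tem} obtained a related reverse square function estimate from OpenAI's local smoothing and propagation results. Here we use only \eqref{S} and the refined decoupling theorem of Guth, Iosevich, Ou and Wang, which rests on \cite{BD}. Refined decoupling was applied to the restriction problem by Wang and Wu \cite{WW}.

\begin{thm}[{\cite[Theorem 4.2]{GIOW}}]\label{RD}
Let $2\leq p\leq2(d+1)/n$ and $\epsilon>0$, and let $\gamma>0$ be sufficiently small. Let $u_T=Eh_T$ be wave packets at scale $D$: each $h_T$ is supported in a ball of radius $O(D^{-1/2})$, and $u_T$ decays rapidly, for $|t|\leq D$, outside a tube $T$ of radius $D^{1/2+\gamma}$ in the corresponding direction. Let $Y$ be a union of $D^{1/2}$-cubes in a ball $B$ of radius $D$, each meeting at most $m$ of the tubes. Then
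\[
\Big\|\sum_Tu_T\Big\|_{L^p(Y)}^p\lesssim D^\epsilon m^{p/2-1}\sum_T\norm{u_T}_{L^p(w_B)}^p,
\]
where $w_B$ is a rapidly decaying weight adapted to $B$.
\end{thm}
The statement in \cite{GIOW} assumes that the norms of the $u_T$ are comparable. This is removed by pigeonholing.

We also need two known consequences of \eqref{S}. The first is due to Rogers \cite{Ro}, and the second is the Kakeya maximal estimate; see \cite{W03}.
\begin{lem}\label{LS}
\textup{(1)} If $h\in L^2$ is supported in a fixed ball, $I$ has length $D\geq1$ and $t_0\in I$, then
\[
\int_{\bR^n\times I}|Eh|^r\lessapprox D\int_{\bR^n}|Eh(x,t_0)|^r\,dx.
\]
\textup{(2)} If $\xi_\theta\in B(0,4)$ are $1/L$-separated, $y_\theta\in\bR^n$ and $c_\theta\geq0$, then for every $\epsilon>0$,
\[
\int_{\bR^n\times[0,L]}\Big(\sum_\theta c_\theta\mathbf 1_{B(y_\theta,1)}(x+2t\xi_\theta)\Big)^{d/n}\lesssim L^{1+\epsilon}\sum_\theta c_\theta^{d/n}.
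\]
\end{lem}
\begin{proof}
Interpolating \eqref{S} with the local $L^2$ bound gives
\begin{equation}\label{loc}
\norm{Eh}_{L^r(B(0,\lambda))}\lesssim\lambda^\epsilon\norm h_r
\end{equation}
for $\lambda\geq1$ and $h$ supported in a fixed ball.

For (1), take $t_0=0$. Times $|t|\leq1$ are handled by Young's inequality, so consider $|t|\approx\lambda$ with $1\leq\lambda\leq D$ dyadic. Let $U_t$ be the Fourier multiplier $e(t|\xi|^2)$. Its kernel, smoothly localized in frequency, decays rapidly for $|x|\geq C\lambda$. It therefore suffices to estimate $U_tv$ on $|x|\lesssim\lambda$ for $v$ supported in $B(0,\lambda)$. The explicit kernel gives
\[
|U_tv(x)|=|2t|^{-n/2}\lambda^n\,\Big|E[v(\lambda\cdot)]\Big(\frac{\lambda x}{2t},-\frac{\lambda^2}{4t}\Big)\Big|.
\]
The change of variables has Jacobian $\approx1$ and takes values in $B(0,C\lambda)$. By \eqref{loc}, the integral of $|U_tv|^r$ over this region is $\lesssim\lambda^{nr/2-n+\epsilon}\norm v_r^r=\lambda^{1+\epsilon}\norm v_r^r$.

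For (2), tubes with $|y_\theta-y_{\theta'}|\gg L$ are disjoint, so we may assume $|y_\theta|\lesssim L$. Apply \eqref{loc} with $\lambda\approx L^2$ to $\sum_\theta\pm c_\theta^{1/2}e(-Ly_\theta\cdot\xi)\phi(CL(\xi-\xi_\theta))$, and use Khintchine's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mixed}]
We may take $I=[0,D]$ and $D$ large. Put $u_\theta=Eh_\theta$, $u=\sum u_\theta$ and $\cE=\sum\norm{h_\theta}_2^2$. The supports of the $h_\theta$ overlap boundedly, so Bernstein's inequality gives
\begin{equation}\label{triv}
\int_{\bR^n\times I}|u|^r\lesssim D\cE^{r/2}.
\end{equation}
Normalize $\max\norm{h_\theta}_2=1$, discard the terms of norm below $D^{-d}$ using \eqref{triv}, and sort the rest dyadically. It then suffices to prove
\begin{equation}\label{goal}
\int_{\bR^n\times I}|u|^r\lessapprox\frac DW\,\cE\qquad\text{whenever all }\norm{h_\theta}_2\leq1.
\end{equation}

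Let $\omega(x)=W^{-n}(1+|x|/W)^{-10d}$, and define
\[
m_\theta=|u_\theta(\cdot,0)|^2*\omega,\qquad M(x,t)=\sum_\theta m_\theta(x+2t\xi_\theta).
\]
Since $D\leq W^2$, we have $|u_\theta(x,t)|^2\lesssim m_\theta(x+2t\xi_\theta)$ for $t\in I$. Moreover,
\begin{equation}\label{slow}
m_\theta(x+y)\leq(1+|y|/W)^{10d}m_\theta(x).
\end{equation}
Thus $m_\theta$ is dominated by an average of translates of $CW^{-n}\norm{h_\theta}_2^2\mathbf 1_{B(0,W)}$. Rescale Lemma~\ref{LS}(2) by $W$, with $L=D/W$. Minkowski's inequality then gives
\begin{equation}\label{kak}
\int_{\bR^n\times I}M^{d/n}\lessapprox\frac DW\sum_\theta\norm{h_\theta}_2^r\leq\frac DW\,\cE.
\end{equation}

Next we claim that, for $\lambda\geq W^{-n}$,
\begin{equation}\label{low}
\int_{\{M\leq\lambda\}\cap(\bR^n\times I)}|u|^r\lessapprox\lambda^{1/n}D\cE.
\end{equation}
Take a Schwartz partition of unity $\chi_y(x)=\chi(D^{-1/2}(x-y))$, $y\in D^{1/2}\bZ^n$, with $\widehat\chi$ compactly supported. For $T=(\theta,y)$, let $u_T$ be the wave packet with $u_T(\cdot,0)=\chi_yu_\theta(\cdot,0)$, and put $a_T=D^{-n/4}\norm{u_T(\cdot,0)}_2$. Then
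\[
\norm{u_T}_\infty\lesssim a_T,\qquad a_T^2\lesssim m_\theta(y)\lesssim1,\qquad\sum_T\norm{u_T(\cdot,0)}_2^2\lesssim\cE.
\]
The middle bound uses \eqref{slow} and $D^{1/2}\leq W$. For large $C_1$, the packets with $a_T\leq D^{-C_1}$ add up to a function bounded by $D^{-n}$, whose time slices have $L^2$ norm $O(\cE^{1/2})$. Their contribution to \eqref{low} is acceptable.

Now consider the packets with $a_T\approx a$, for one of the remaining $O(\log D)$ dyadic values of $a$. By \eqref{slow}, a $D^{1/2}$-cube that meets $\{M\leq\lambda\}$ meets $O(D^{11d\gamma}\lambda a^{-2})$ of their tubes. Apply Theorem~\ref{RD} with $p=r$ on balls of radius $D$ covering $\bR^n\times I$. As $r/2-1=1/n$ and $\gamma$ is arbitrarily small, these packets contribute
\[
\lessapprox(\lambda a^{-2})^{1/n}\sum_TDa^{r-2}\norm{u_T(\cdot,0)}_2^2\lesssim\lambda^{1/n}D\cE.
\]
This proves \eqref{low}.

We now cut $u$ at a typical time. Fix a small $\eta>0$ and let $\lambda_0=D^{n\eta}W^{-n}$. Sum \eqref{low} over dyadic $\lambda\geq\lambda_0$, and use \eqref{kak} with $M/(\lambda_0+M)\leq(M/\lambda_0)^{1/n}$. This gives
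\[
\int_{\bR^n\times I}|u|^r\frac{\lambda_0}{\lambda_0+M}\lessapprox D^\eta\frac DW\cE,\qquad
\int_{\bR^n\times I}M\frac{M}{\lambda_0+M}\lessapprox D^{1-\eta}\cE.
\]
Choose $t_0\in I$ at which both slice integrals are at most three times their averages. Let $\psi\geq0$ be a Schwartz function with integral $1$ and Fourier support in the unit ball, and put
\[
\sigma=W^n\psi(W\cdot)*\frac{\lambda_0}{\lambda_0+M(\cdot,t_0)}.
\]
Then $0\leq\sigma\leq1$, and $\widehat\sigma$ is supported in $B(0,1/W)$. By \eqref{slow}, at time $t_0$ we have $\sigma\lesssim\lambda_0/(\lambda_0+M)$ and $1-\sigma\lesssim M/(\lambda_0+M)$.

Write $u_\theta=Eh_\theta'+Eh_\theta''$, where $Eh'_\theta(\cdot,t_0)=\sigma u_\theta(\cdot,t_0)$. Lemma~\ref{LS}(1) and Plancherel's theorem give
\[
\int_{\bR^n\times I}\Big|\sum_\theta Eh_\theta'\Big|^r\lessapprox D^\eta\frac DW\cE,\qquad\sum_\theta\norm{h_\theta''}_2^2\lessapprox D^{-\eta}\cE.
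\]
Also $\norm{h_\theta''}_2\leq1$, and $h_\theta''$ is supported in $B(\xi_\theta,(C+1)/W)$. We may therefore repeat the argument with $h''_\theta$. After $O(1/\eta)$ repetitions, the remaining mass is at most $D^{-10d}\cE$, and \eqref{triv} handles the remainder because $\cE\lesssim D^n$. Since $\eta$ is arbitrary, \eqref{goal} follows.
\end{proof}

Say that $g$ has \emph{duration} $D$ if it is supported in $\bZ^n\times I$ for some interval $I$ of length $D$. Define
\[
\Phi_Wg(\xi)=\Big(\int|\cR g(\eta)|^2\phi_W(\eta-\xi)\,d\eta\Big)^{1/2}.
\]
\begin{cor}
For every $\epsilon>0$, the following hold, the second under \eqref{balls}:
\begin{align}
\norm{\Phi_Wg}_{L^s(\bB)}&\lesssim W^\epsilon\norm g_s&&\text{if $g$ has duration }W^2,\label{dense}\\
\norm{\Phi_Rg}_{L^s(\mu^j)}&\lesssim R^\epsilon\kappa^{-1/2}\norm g_s&&\text{if $g$ has duration }R/\delta.\label{short}
\end{align}
\end{cor}
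\begin{proof}
For $g$ of duration $D$, the dual of Proposition~\ref{mixed} is
\[
\sum_\theta\norm{\cR g}^s_{L^2(B(\xi_\theta,C/W))}\lessapprox(D/W)^{s/r}\norm g_s^s.
\]
For \eqref{dense}, take $D=W^2$ and a $1/W$-net of $\bB$. The resulting power of $W$ is $-n+ns/2+s/r=0$. For \eqref{short}, take $W=R$ and $D=R/\delta$, and use \eqref{balls} to split the $\xi_i$ into $O(\log R)$ sets that are $\delta$-separated. The resulting factor is $N^{-1}R^{ns/2}\delta^{-s/r}=\kappa^{-s/2}$.
\end{proof}

\section{Local restriction estimate}\label{secLR}
\begin{prop}\label{local}
Let $p=2d/\beta$ and $\epsilon>0$. There is a constant $C$ such that, with probability $1-o(1)$ as $R\to\infty$,
\[
\norm{\cR g}_{L^s(\mu)}\leq CD^\epsilon\norm g_{p'}
\]
for all $D\geq1$ and all $g$ supported in a ball of radius $D$.
\end{prop}
Put $A=n/\epsilon$, and define scales by
\[
W_0=R,\qquad W_{l+1}=\delta W_l^2.
\]
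Then $\delta W_l=(\delta R)^{2^l}$, and $\delta R\approx R^{1-\beta/n}$. Hence there is an integer $L$, independent of $R$, with $W_L\geq 4R^A$. Let $J=L+2$.

In the next two lemmas, $j\leq J$, and $g\geq0$ is supported in $B(0,R^A)$. Their proofs use sets $\Theta$ determined by at most $2k$ lattice points of that ball, a dyadic number $b\in[1/N,1]$ and an index $l\leq L$. We let $\cF_k$ consist of all such sets. It has at most $R^{C_0k}$ members, and we work on the event of Lemma~\ref{rand}.

\begin{lem}\label{single}
If $g$ has duration $R^2$, then
\[
\norm{\Phi_Rg}_{L^s(\mu^j)}\lessapprox\norm g_s+N^{-1/2}\norm g_1.
\]
\end{lem}
\begin{proof}
Normalize $\norm g_1=1$, and let $b\in[N^{-1/2},1]$ be dyadic. Draw $k=\lceil Cb^{-2}\log R\rceil$ independent points with law $g$, and let $\tilde g$ be their empirical distribution. By Hoeffding's inequality on a net of spacing $R^{-A-d}$, some outcome satisfies $|\cR g-\cR\tilde g|\leq b/4$ on $B(0,4)$. The set $\Theta=\{\xi\in\bB:\Phi_R\tilde g(\xi)>3b/4\}$ belongs to $\cF_k$. Within $\bB$, it contains $\{\Phi_Rg>b\}$ and is contained in $\{\Phi_Rg>b/2\}$. By \eqref{sets},
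\[
\mu^j\{\Phi_Rg>b\}\lessapprox|\{\xi\in\bB:\Phi_Rg>b/2\}|+N^{-1}b^{-2}.
\]
Multiply by $b^s$, sum over $b$, and use \eqref{dense}. Since $s<2$, the last terms add up to $O(N^{-s/2})$. The same bound holds for the contribution of the set where $\Phi_Rg\lesssim N^{-1/2}$.
\end{proof}

The next lemma improves $N^{-1/2}$ to $N^{-1/s}$, apart from interactions between nearby times.
\begin{lem}\label{pair}
Let $W=W_l$ with $l\leq L$. Fix a partition of $\bR$ into intervals $I$ of length $W/\delta$, and let $g_I=g\mathbf 1_{\bZ^n\times I}$. If $g$ has duration $W^2$, then
\[
\norm{\Phi_Wg}_{L^s(\mu^j)}\lessapprox\norm g_s+N^{-1/s}\norm g_1+\Big(\sum_I\norm{\Phi_Wg_I}_{L^s(\mu^j)}^s\Big)^{1/s}.
\]
\end{lem}
\begin{proof}
Normalize $\norm g_1=1$. Write $\Phi=\Phi_Wg$ and $\Psi=(\sum_I(\Phi_Wg_I)^2)^{1/2}$. Since $s\leq2$, we have $\Psi^s\leq\sum_I(\Phi_Wg_I)^s$. So \eqref{dense} gives
\begin{equation}\label{PhiPsi}
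\int_{\bB}(\Phi+\Psi)^s\lessapprox\norm g_s^s.
\end{equation}

Let $K_\xi=E[\phi_W(\cdot-\xi)]$, so that $|K_\xi|\leq1$ and $\Phi(\xi)^2=\sum_{z,z'}g(z)g(z')K_\xi(z-z')$. Put $H_\xi(z,z')=0$ if $t$ and $t'$ lie in equal or adjacent intervals, and $H_\xi(z,z')=K_\xi(z-z')$ otherwise. Define
\[
G_\xi(z)=\sum_{z'}g(z')H_\xi(z,z'),\qquad F(\xi)=\sum_zg(z)G_\xi(z),\qquad P(\xi)=\sum_{z,z'}g(z)g(z')|H_\xi(z,z')|.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{FG}
|\Phi^2-F|\leq3\Psi^2,\qquad|G_\xi(z)|\leq\Phi(\xi)+\sqrt3\,\Psi(\xi).
\end{equation}
For the second bound, note that $|G_\xi(z)|\leq\Phi_Wg^z(\xi)$, where $g^z$ is $g$ with three of the pieces $g_I$ removed.

For $W/\delta\leq|t|\leq W^2$, integration by parts gives
\[
|K_\xi(x,t)|\lesssim\Big(1+\frac{|x+2t\xi|}{W}\Big)^{-2n}\leq\Big(1+\frac{|\xi+x/2t|}{\delta}\Big)^{-2n}.
\]
Let $m$ be the sum of $\mu^j$ and Lebesgue measure on $\bB$. By \eqref{balls}, $m(B(\xi,\rho))\lesssim\rho^n\log R$ for $\rho\geq\delta$. Consequently
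\begin{equation}\label{bush}
\int P\,dm\lesssim\delta^n\log R=N^{-1}\log R.
\end{equation}

Fix a dyadic $b\in[1/N,1]$ and let $k=\lceil b^{-3/2}\rceil$. Draw $z_1,\dots,z_k,z_1',\dots,z_k'$ independently with law $g$, and put
\[
\tilde F(\xi)=k^{-2}\sum_{i,i'=1}^kH_\xi(z_i,z'_{i'}).
\]
This is a $U$-statistic \cite{Ho} with mean $F(\xi)$. Two of its terms are independent unless they share an index, and $H_\xi$ is Hermitian. Hence, by \eqref{FG},
\[
\mathbb E|\tilde F(\xi)-F(\xi)|^2\leq\frac2k\sum_zg(z)|G_\xi(z)|^2+\frac{P(\xi)}{k^2}\lesssim\Big(\frac{\Phi(\xi)+\Psi(\xi)}{k}+\frac1{k^2}\Big)P(\xi).
\]
Let $Z=\{\xi\in\bB:\Phi+\Psi\leq3b,\ |\tilde F-F|>b^2/4\}$. By Chebyshev's inequality and \eqref{bush}, some outcome satisfies
\[
m(Z)\lessapprox\frac1N\Big(\frac1{kb^3}+\frac1{k^2b^4}\Big)\lesssim N^{-1}b^{-3/2}.
\]
Fix this outcome. The set $\Theta=\{\xi\in\bB:|\tilde F(\xi)|>b^2/2\}$ belongs to $\cF_k$. Let
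\[
\Omega_b=\{\xi\in\bB:b<\Phi\leq2b,\ \Psi\leq b/4\}.
\]
By \eqref{FG}, we have $|F|\geq13b^2/16$ on $\Omega_b$, and $|F|\leq3b^2/16$ where $\Phi+\Psi\leq b/4$. Therefore
\[
\Omega_b\subset\Theta\cup Z,\qquad\Theta\subset\{\Phi+\Psi>b/4\}\cup Z.
\]
Applying \eqref{sets} to $\Theta$, we conclude that
\[
\mu^j(\Omega_b)\lessapprox|\{\xi\in\bB:\Phi+\Psi>b/4\}|+N^{-1}b^{-3/2}.
\]
Multiply by $b^s$ and sum over $b$. The first terms are controlled by \eqref{PhiPsi}. Since $s\geq3/2$, the second terms add up to $O(N^{-1}\log R)$. Outside the sets $\Omega_b$, either $\Phi\leq2/N$ or $\Phi\leq8\Psi$. Thus
\[
\int\Phi^s\,d\mu^j\lessapprox\norm g_s^s+N^{-1}+\int\Psi^s\,d\mu^j,
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
We first record a monotonicity property. If $W\geq R$ and $4W\leq W'\leq\infty$, then
\begin{equation}\label{mono}
\norm{\Phi_{W'}g}_{L^s(\mu^j)}\lesssim\norm{\Phi_Wg}_{L^s(\mu^{j+1})},
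\end{equation}
where $\Phi_\infty g=|\cR g|$. Indeed, let $\chi$ be the normalized indicator of $B(0,1/(4W))$. Then $\mu^j\leq\mu^{j+1}*\chi$ and $\chi*(\Phi_{W'}g)^2\lesssim(\Phi_Wg)^2$, so \eqref{mono} follows from Jensen's inequality.

We prove by induction on $0\leq l\leq L$ that, for $g$ supported in $B(0,R^A)$,
\begin{equation}\label{ind}
\norm{\Phi_{W_l}g}_{L^s(\mu^{J-l})}\lessapprox\norm g_{p'}\qquad\text{if $g$ has duration }W_l/\delta.
\end{equation}
It suffices to consider $g\geq0$ with $\norm g_{p'}=1$. Given $a>0$, let $\lambda=N^{-a/(p'-1)}$, and split $g$ into $g_1=g\mathbf 1_{\{g>\lambda\}}$ and $g_2=g-g_1$. Since $p'<s$ and
\[
\frac{1-p'/s}{p'-1}=\frac pr-1=\frac{n-\beta}{\beta},
\]
we have
\begin{equation}\label{split}
\norm{g_1}_1\leq\lambda^{1-p'}=N^a,\qquad\norm{g_1}_s\leq1,\qquad\norm{g_2}_s\leq\lambda^{1-p'/s}\leq\kappa^a.
\end{equation}

For $l=0$, take $a=1/2$. Applying Lemma~\ref{single} to $g_1$ and \eqref{short} to $g_2$ gives \eqref{ind}.

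Suppose that \eqref{ind} holds for some $l<L$, and let $g$ have duration $W_{l+1}/\delta=W_l^2$. Take $a=1/s$. By \eqref{balls}, the density $\mu^{J-l}$ is bounded by $C\kappa^{-1}\log R$. So \eqref{dense} and \eqref{split} give
\[
\norm{\Phi_{W_l}g_2}_{L^s(\mu^{J-l})}\lessapprox\kappa^{-1/s}\norm{g_2}_s\leq1.
\]
Lemma~\ref{pair}, \eqref{split} and the induction hypothesis give
\[
\norm{\Phi_{W_l}g_1}_{L^s(\mu^{J-l})}\lessapprox1+\Big(\sum_I\norm{(g_1)_I}_{p'}^s\Big)^{1/s}\leq2.
\]
Now \eqref{mono} yields \eqref{ind} for $l+1$, completing the induction. One more application of \eqref{mono} shows that
\begin{equation}\label{poly}
\norm{\cR g}_{L^s(\mu)}\lessapprox\norm g_{p'}\qquad\text{for all $g$ supported in }B(0,R^A).
\end{equation}

Integer translations of $g$ do not change $|\cR g|$, so we may assume that $g$ is supported in $B(0,D)$. If $N^{1/(2n)}\leq D\leq R^A$, the proposition follows from \eqref{poly}. If $D\geq R^A$, it follows from \eqref{smooth}, because $\mu\lesssim R^n\leq D^\epsilon$.

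Finally, let $D\leq N^{1/(2n)}$. Then \eqref{balls} gives $\mu(B(\xi,1/D))\lesssim D^{-n}$. The Sobolev inequality on balls of radius $1/D$ yields
\[
\norm{\cR g}_{L^s(\mu)}\lesssim\sum_{|\iota|\leq n}D^{-|\iota|}\norm{\partial^\iota\cR g}_{L^s(\bB)}.
\]
Each $D^{-|\iota|}\partial^\iota\cR g$ is a sum of $O(1)$ terms, each a monomial in $\xi$ times $\cR\tilde g$ with $|\tilde g|\lesssim|g|$. So \eqref{smooth} applies again.
\end{proof}

\section{Fourier decay}\label{secFD}
\begin{prop}\label{decay}
Let $0<\alpha<\beta$. With probability $1-o(1)$ as $R\to\infty$,
\[
\sup_{z\in\bR^d}\,(1+|z|)^{\alpha/2}|E\mu(z)-E\mu_0(z)|\leq c(R),
\]
where $c(R)$ is deterministic and tends to $0$.
\end{prop}
\begin{proof}
Let $K_\xi=E[\phi_R(\cdot-\xi)]$. Then $E\mu=N^{-1}\sum_iK_{\xi_i}$ has mean $E(\mu_0*\phi_R)$. Since $\mu_0*\phi_R\to\mu_0$ in $C_c^\infty$, stationary phase shows that this mean differs from $E\mu_0$ by $o(1)(1+|z|)^{-n/2}$.

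We have $|K_\xi(x,t)|=|E\phi((x+2t\xi)/R,t/R^2)|$. It follows that
\[
\sup_{|\xi|\leq1}|K_\xi(z)|\lesssim\min\big(1,(R^2/|z|)^{n/2}\big),\qquad\int_{|\xi|\leq1}|K_\xi(z)|^2d\xi\lesssim\min\big(1,(R/|z|)^n\big).
\]
For the second bound, use Plancherel's theorem when $|x|\leq10|t|$, and integrate by parts otherwise.

Fix a large $C_1$. Bernstein's inequality for independent random variables, applied on a net of polynomial size, shows that with probability $1-o(1)$,
\[
|E\mu(z)-E(\mu_0*\phi_R)(z)|\lesssim\Big(\frac{\min(1,R/|z|)^{n/2}}{N^{1/2}}+\frac{\min(1,R^2/|z|)^{n/2}}{N}\Big)\log R
\]
for all $|z|\leq R^{C_1}$. Since $\alpha<\beta<n$, the right side is
\[
\lesssim\max(R,|z|)^{-\beta/2}\log R=o(1)(1+|z|)^{-\alpha/2}.
\]
For $|z|\geq R^{C_1}$, the left side is always $\lesssim R^n|z|^{-n/2}$. This is at most $R^{-1}|z|^{-\alpha/2}$ if $C_1$ is large enough.
\end{proof}

\section{Global restriction estimate}\label{secGR}
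The next lemma is Tao's epsilon removal argument \cite{Tao}. It was adapted to $L^2$ norms of fractal measures in \cite{LW,Ry}. We need a version for $L^s$ norms with uniform constants.
\begin{lem}\label{removal}
Let $r<p<p_1<\infty$ and $a>0$. There is an $\epsilon>0$ with the following property. Let $\mu$ be any probability measure on the unit ball such that $|E\mu(z)|\leq C_0(1+|z|)^{-a}$, and such that
\[
\norm{\cR g}_{L^s(\mu)}\leq C_0D^\epsilon\norm g_{p'}
\]
whenever $g$ is supported in a ball of radius $D\geq1$. Then $A_{p_1}(\mu)\leq C(d,p,p_1,a,C_0)$.
\end{lem}
\begin{proof}
Call a collection of $M$ balls $B(z_i,D)$ \emph{sparse} if the centers $z_i\in\bZ^d$ are $(MD)^B$-separated. Here $B=B(d,a)$ is large. We claim that
\begin{equation}\label{sparse}
\norm{\cR g}_{L^s(\mu)}\lesssim D^\epsilon\norm g_{p'}
\end{equation}
if $g=\sum g_i$, with $g_i$ supported in the $i$-th ball of a sparse collection.

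Let $\norm g_{p'}=1$ and $Q=MD$. Write $\cR g_i=e(z_i\cdot\Sigma)G_i$, so that $|G_i|\lesssim Q^d$ and $|\nabla G_i|\lesssim Q^{d+1}$ on $\bB$. Take a smooth nonnegative partition of unity $\psi_\tau$ at scale $Q^{-d-2}$, and put $m_\tau=\int\psi_\tau d\mu$. On the support of $\psi_\tau$, the function $G_i$ is within $O(1/Q)$ of a constant $c_{i\tau}$. Expanding $\psi_\tau$ as a Fourier integral gives $|E(\psi_\tau\mu)(z)|\lesssim Q^{(d+2)a}|z|^{-a}$. Hence, for large $B$,
\[
\int\Big|\sum_ic_{i\tau}e(z_i\cdot\Sigma)\Big|^2\psi_\tau\,d\mu\leq m_\tau\sum_i|c_{i\tau}|^2+O(Q^{-2n(d+2)}).
\]
Since $1\leq s\leq2$, H\"older's inequality gives
\[
\int\Big|\sum_ic_{i\tau}e(z_i\cdot\Sigma)\Big|^s\psi_\tau\,d\mu\leq m_\tau\sum_i|c_{i\tau}|^s+O(Q^{-n(d+2)}).
\]
Sum over the $O(Q^{n(d+2)})$ relevant $\tau$. We get $\norm{\cR g}_{L^s(\mu)}^s\lesssim1+\sum_i\norm{\cR g_i}_{L^s(\mu)}^s$, and \eqref{sparse} follows because $s\geq p'$.

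By \cite[Lemma 3.3]{Tao}, for each integer $k\geq1$, any set of $V$ lattice points can be covered by $O(kV^{1/k})$ sparse collections of balls of radius $O(V^{C^k})$, where $C=C(d,B)$. Choose $k$ large, and then $\epsilon$ small, so that $\gamma=1/k+\epsilon C^k<1/p_1'-1/p'$. Then $\norm{\cR g}_{L^s(\mu)}\lesssim V^\gamma\norm g_{p'}$ for $g$ supported on $V$ points.

Now let $\norm g_{p_1'}=1$. The set where $|g|\approx2^{-l}$ has $O(2^{lp_1'})$ points. Therefore
\[
\norm{\cR g}_{L^s(\mu)}\lesssim\sum_{l\geq0}2^{-l}2^{lp_1'(\gamma+1/p')}\lesssim1.\qedhere
\]
\end{proof}

To reach the endpoint, we must not lose even a constant factor at each step.
\begin{prop}\label{step}
Let $0<\alpha<\beta<n$, $p_*=2d/\alpha$ and $\gamma>0$. For every sufficiently large $R$, the points $\xi_i$ can be chosen in the support of $\mu_0$ so that
\[
A_{p_*}(\mu)\leq A_{p_*}(\mu_0)+\gamma,\qquad|E\mu(z)-E\mu_0(z)|\leq\gamma(1+|z|)^{-\alpha/2}\quad\forall z\in\bR^d.
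\]
\end{prop}
\begin{proof}
Fix $p_1\in(2d/\beta,p_*)$. Let $\epsilon$ be given by Lemma~\ref{removal} with $p=2d/\beta$ and $a=\alpha/2$. For large $R$, choose the $\xi_i$ so that the conclusions of Propositions~\ref{local} and~\ref{decay} hold. The second assertion is then immediate, and Lemma~\ref{removal} gives $A_{p_1}(\mu)\leq C_1$ with $C_1$ independent of $R$.

Let $\norm g_{p_*'}=1$, and put $g_1=g\mathbf 1_{\{|g|>\lambda\}}$ and $g_2=g-g_1$. Fix $\lambda$, independently of $R$ and $g$, so small that
\[
\norm{\cR g_2}_{L^s(\mu)}\leq C_1\norm{g_2}_{p_1'}\leq C_1\lambda^{1-p_*'/p_1'}\leq\gamma/2.
\]
We have $\norm{g_1}_1\leq\Lambda:=\lambda^{1-p_*'}$. Expanding the product, we see that for each integer $k\geq0$,
\[
\Big|\int|\cR g_1|^{2k}\,d(\mu-\mu_0)\Big|\leq\Lambda^{2k}\norm{E\mu-E\mu_0}_\infty\leq\Lambda^{2k}c(R).
\]
Approximate $y^{s/2}$ uniformly by polynomials on $[0,\Lambda^2]$. It follows that $\int|\cR g_1|^sd(\mu-\mu_0)\to0$ as $R\to\infty$, uniformly in $g$. Thus $\norm{\cR g_1}_{L^s(\mu)}\leq A_{p_*}(\mu_0)+\gamma/2$ for large $R$.
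\end{proof}

\begin{proof}[Proof of Theorem~\ref{M1}]
Let $p_*=2d/\alpha$, and choose $\beta_k\in(\alpha,n)$ decreasing to $\alpha$. Start from a smooth probability density $\mu_0$ supported in $B(0,1/2)$. By \eqref{smooth}, $A_{p_*}(\mu_0)<\infty$. Obtain $\mu_k$ from $\mu_{k-1}$ by Proposition~\ref{step}, with $\beta=\beta_k$, $\gamma=2^{-k}$ and $R=R_k$, where $R_1\geq8$ and $R_k\geq2R_{k-1}$. All the $\mu_k$ are smooth probability densities supported in $\overline{B(0,3/4)}$, and $E\mu_k$ converges uniformly. Hence $\mu_k$ converges weakly to a probability measure $\mu_\infty$ with
\[
A_{p_*}(\mu_\infty)\leq A_{p_*}(\mu_0)+1,\qquad|E\mu_\infty(z)|\lesssim(1+|z|)^{-\alpha/2}.
\]
Let $\nu$ be the image of $\mu_\infty$ under $\Sigma$. Then (3) holds.

By \eqref{cont}, the estimate \eqref{est} holds for $(q,p)=(r,p_*)$. Interpolation with the trivial case $(q,p)=(1,\infty)$ gives it on the line $p=(d+1)q'/\alpha$ for $q\leq r$, because $(d+1)s=2d$. The rest of (4) follows by increasing $q$ or $p$. Property (2) is \eqref{knapp} below, with $(q,p)=(r,p_*)$.

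Finally, the support of $\mu_\infty$ is covered by $\lceil R_k^{\beta_k}\rceil$ balls of radius $2/R_k$, for every $k$. So its Hausdorff dimension is at most $\alpha$. The reverse inequality follows from (2).
\end{proof}

\section{Proof of Theorem \ref{M2}}\label{secSharp}
\begin{proof}
Write $\nu$ as the image under $\Sigma$ of a measure $\mu$ on the unit ball. We may assume $p<\infty$.

(1) Let $f$ be the indicator function of $B(\xi_0,\rho)$, with $\rho\leq1$. Then $|E(f\mu)|\gtrsim\mu(B(\xi_0,\rho))$ on the set where $|x+2t\xi_0|\leq c/\rho$ and $|t|\leq c/\rho^2$. This set has measure $\approx\rho^{-d-1}$, so
\begin{equation}\label{knapp}
\mu(B(\xi_0,\rho))^{1/q'}\lesssim\rho^{(d+1)/p}.
\end{equation}
This rules out $q=1$. For $q>1$, the mass distribution principle gives $\alpha\geq(d+1)q'/p$.

Next, $f=1$ shows that $\widehat\nu\in L^p$. Since $\nu$ is singular, $p>2$. By H\"older's inequality, the energy $\int|\widehat\nu(z)|^2|z|^{\sigma-d}dz$ is finite for $0<\sigma<2d/p$. Hence $\alpha\geq2d/p$.

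(2) It suffices to consider continuous $h$ supported in the unit ball. Lebesgue measure is an average of translates of $\mu$, so
\[
Eh(x,t)=\int_{|v|\leq2}e(z\cdot\Sigma(v))\,E\big(h(\cdot+v)\mu\big)(x+2tv,t)\,dv.
\]
The map $(x,t)\mapsto(x+2tv,t)$ preserves Lebesgue measure. By the inequalities of Minkowski and H\"older,
\[
\norm{Eh}_p\lesssim\int_{|v|\leq2}\norm{h(\cdot+v)}_{L^q(\mu)}\,dv\lesssim\norm h_q.\qedhere
\]
\end{proof}

\end{document}
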